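\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\SL}{{\mathcal{SL}}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Rigidity of Toda cocycles]{Rigidity of Toda cocycles and a Toda hierarchy for canonical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


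\begin{abstract}
Every continuous cocycle of entire matrix functions that extends the transfer matrix cocycle of Jacobi matrices comes from the generalized Toda hierarchy, and so does every single Toda map between Jacobi matrices. For canonical systems, we find sharp growth conditions that force a Toda map to be a transfer matrix. We then construct a Toda hierarchy, together with its cocycle, on the space of all canonical systems.
\end{abstract}
\maketitle

\section{Introduction}
Toda flows commute with the shift, and the transfer matrices of Jacobi matrices extend to a cocycle for the joint action. Remling \cite{RemToda} made this the starting point of the theory. His main result says that any such joint cocycle updates the two half line $m$ functions, provided it obeys a boundedness condition. The matrices of the cocycle are then \emph{Toda maps}, and these preserve the spectral properties. He also raised the problem of finding flows of this kind on general canonical systems.

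In the first part of this paper, we replace the boundedness condition by a necessary and sufficient one, and we show that continuous cocycles need no condition at all. We also strengthen the conclusion: the action must be by shifts and the generalized Toda flows of Ong and Remling \cite{OngR} (Theorem \ref{T1}). The closest earlier result is due to Ong \cite{Ong}, who treats differentiable flows whose generator is a polynomial in the spectral parameter. Our proof rests on a classification of all Toda maps between Jacobi matrices (Theorem \ref{T2}).

The second part is about canonical systems. Remling \cite{RemPoly} proved that polynomial Toda maps are transfer matrices. We extend this to transcendental functions, under two growth conditions which are both sharp (Theorem \ref{T3}). Then we construct an infinite-dimensional group of commuting flows on all canonical systems, with a joint cocycle, which reduce to Toda flows on Jacobi matrices (Theorem \ref{T4}). Hur and Ong \cite{HOng} had found obstructions to such flows with polynomial generators, and the problem is listed as open in \cite{FR,RemPoly}. The recent constructions in \cite{KKZ,KXZ,Zhang} enlarge the admissible initial data, but they stay within Jacobi matrices and Schr\"odinger operators.

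Two classical ideas are used. The proof of Theorem \ref{T3} is modeled on that of de Branges's ordering theorem \cite[Theorem 35]{dB}. The flows of Theorem \ref{T4} move a half line subspace by the exponential of a function of the operator. This is the mechanism behind the QR solution of the Toda lattice \cite{DLT,Symes} and the Segal--Wilson theory \cite{SW}; we combine it with the language of boundary triples \cite{BHS}.

Section 2 gives the definitions and discusses the results. The proofs are in Sections 3--6.

\section{Joint cocycles, Toda maps, and Toda flows}
Let $\JJ$ be the space of Jacobi matrices
\[
(Ju)_n=a_nu_{n+1}+a_{n-1}u_{n-1}+b_nu_n
\]
on $\ell^2(\Z)$, with bounded coefficients $a_n>0$, $b_n\in\R$. We give $\JJ_R=\{J:\|J\|\le R\}$ the topology of pointwise convergence of the coefficients, which is induced by the metric $d$ of \cite{RemToda}. The shift $SJ$ has the coefficients $(a_{n+1},b_{n+1})$.

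Let $\SL$ be the group of entire functions $T:\C\to\mathrm{SL}(2,\C)$ that are real on $\R$, with locally uniform convergence. An \emph{$\SL$-cocycle} for an action of an abelian group $G$ on $X$ is a map $T:G\times X\to\SL$ with $T(g+h;x)=T(g;h\cdot x)T(h;x)$. The \emph{shift cocycle} $T(n;J)$ is the cocycle for $n\cdot J=S^nJ$ with
\[
T(1;J)=\begin{pmatrix}(z-b_1)/a_1&1/a_1\\-a_1&0\end{pmatrix}.
\]
The $m$ functions of $J$ are $m_\pm(z)=\mp y_\pm(1)/(a_0y_\pm(0))$, $z\in\C^+$, where $y_\pm$ solves the eigenvalue equation and is square summable near $\pm\infty$. They determine $J$.

By a \emph{Herglotz function} we mean a holomorphic map $\C^+\to\C^+\cup\R_\infty$, where $\R_\infty=\R\cup\{\infty\}$. It is \emph{genuine} if it is not a constant from $\R_\infty$. Matrices act on the Riemann sphere as linear fractional transformations.

\begin{Definition}
We call $T\in\SL$ a \emph{Toda map} from the pair of Herglotz functions $m_\pm$ to the pair $\wt m_\pm$ (or between the corresponding operators) if
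\[
\pm\wt m_\pm(z)=T(z)(\pm m_\pm(z)),\qquad z\in\C^+ .
\]
If $m_+,\wt m_+\not\equiv\infty$, its \emph{multiplier} is the function $\mu$ defined by $T(m_+,1)^t=\mu\,(\wt m_+,1)^t$.
\end{Definition}

Let $\mathcal O$ be the additive group of entire functions that are real on $\R$. Ong and Remling \cite{OngR} construct an action of $\mathcal O\times\Z$ on $\JJ$ by unitary equivalence. Here $\Z$ acts by shifts, and $(tf,0)\cdot J$ solves the Lax equation $\dot J=[f(J)_a,J]$; polynomials $f$ give the classical hierarchy. They also construct an $\SL$-cocycle for this action, which we denote by $\Theta(f,k;J)$. It extends the shift cocycle, and $\Theta(f,k;J)$ is a Toda map from $J$ to $(f,k)\cdot J$. Our first result says that this is essentially the only example.

\begin{Theorem}\label{T1}
Let $G$ be an abelian group with $\Z\le G$ that acts on $\JJ$, with $\Z$ acting by shifts. Let $T$ be an $\SL$-cocycle that extends the shift cocycle, and fix $g\in G$.

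\textup{(a)} For $J\in\JJ$, the following are equivalent.
\begin{enumerate}
\item[(i)] $T(g;J)$ is a Toda map from $J$ to $g\cdot J$.
\item[(ii)] There is $k\in\Z$ such that, for all $z\in\C^+$,
\[
\liminf_{n\to\pm\infty}\frac1{|n|}\log\|T(g-k;S^nJ)\|=0 .
\]
\item[(iii)] There are $f\in\mathcal O$, $k\in\Z$, $\epsilon=\pm1$ such that
\[
g\cdot J=(f,k)\cdot J,\qquad T(g;J)=\epsilon\,\Theta(f,k;J).
\]
\end{enumerate}

\textup{(b)} If $J\mapsto T(g;J)$ is continuous on each $\JJ_R$, then \textup{(iii)} holds for all $J\in\JJ$, with $f,k,\epsilon$ independent of $J$.
\end{Theorem}

We add three comments.

(1) In \cite[Theorem 2.3]{RemToda}, statement (i) is derived from the assumption
\begin{equation}\label{bdd}
\liminf_{n\to\pm\infty}\|T(g;S^nJ)\|<\infty .
\end{equation}
This is not necessary for (i): it fails for the shift $g=1$ itself if $a_n\to0$. That theorem is stated for $\mathrm{SL}(2,\C)$-cocycles at a fixed $z\in\C^+$. Our derivations of (i) from (ii) and from continuity work in that setting too.

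(2) Part (b) makes no regularity assumption on the action, and $G$ may be discrete.

(3) The continuity assumption in (b) cannot be dropped, or even replaced by continuity in the operator norm. A counterexample to (i) is given at the end of Section 3.

\begin{Theorem}\label{T2}
Let $T$ be a Toda map from $J\in\JJ$ to $\wt J\in\JJ$. Then there are unique $f\in\mathcal O$ with $f(0)=0$, $k\in\Z$, and $\epsilon=\pm1$ such that $\wt J=(f,k)\cdot J$ and $T=\epsilon\,\Theta(f,k;J)$.
\end{Theorem}

We now turn to canonical systems
\[
\Omega u'(x)=-zH(x)u(x),\qquad x\in\R,\qquad \Omega=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Let $\mathcal C$ be the set of real, locally integrable $H\ge0$ with $\tr H\notin L^1(\R_\pm)$. Write $S_xH=H(x+\cdot)$, and let $T(x;H)$ be the matrix solution with $T(0;H)=1$. This is the shift cocycle here. The $m$ functions are $m_\pm=\pm y_{\pm,1}(0)/y_{\pm,2}(0)$, where $y_\pm$ is the solution in $L^2_H(\R_\pm)$. By de Branges's theorem, $H\mapsto m_\pm$ is a bijection between \emph{trace normed} systems ($\tr H=1$) and pairs of Herglotz functions, separately on each half line \cite[Theorem 5.1]{Rembook}. We call $H$ \emph{trivial} if $m_+\equiv-m_-$, which means that $\R$ is a single singular interval.

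The obvious Toda maps from $H$ are the matrices $KT(x;H)$ with $K\in\mathrm{SL}(2,\R)$. They implement the twisted shifts of \cite{RemToda}.

\begin{Theorem}\label{T3}
Let $T$ be a Toda map from a non-trivial $H\in\mathcal C$ to any pair of Herglotz functions. Then $T=KT(x;H)$ for some $K\in\mathrm{SL}(2,\R)$ and $x\in\R$ if and only if
\begin{equation}\label{growth}
\log\|T(z)\|=o(|z|^2)\quad(z\in\C),\qquad \log\|T(t)\|=o(|t|)\quad(t\in\R).
\end{equation}
\end{Theorem}

This covers all Toda maps of minimal exponential type, and all those of bounded type in $\C^+$. The polynomial case is due to Remling \cite[Theorem 1.2]{RemPoly}; the trivial systems are responsible for the exceptions there as well.

Neither $o$ in \eqref{growth} can be replaced by $O$. For $a_n=1$, $b_n=0$, the classical Toda flow gives the Toda map $\exp\left(\begin{smallmatrix}z&2\\-2&-z\end{smallmatrix}\right)$, which has exponential type but grows exponentially on $\R$. For $m_\pm\equiv i$, the Toda map $e^{z^2\Omega}$ is bounded on $\R$ and has order $2$ and finite type.

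New flows therefore need faster growth, and the next theorem provides them. Put
\[
\mathcal B=\{f\in\mathcal O: f\text{ is bounded on }\R\},\qquad
\mathcal B_0=\{f\in\mathcal B: tf(t)\text{ is bounded on }\R\}.
\]
Following de Branges, we also allow $H(x)\,dx$ to be replaced by a non-atomic matrix measure. This gives a space $\widehat{\mathcal C}\supseteq\mathcal C$. An element of $\widehat{\mathcal C}$ is the same as a pair $(H_0,\eta)$, where $H_0$ is trace normed and $\eta:\R\to\R$ is continuous, non-decreasing and onto, with $\eta(0)=0$. Its transfer matrices are $T(\eta(x);H_0)$, and it lies in $\mathcal C$ if and only if $\eta$ is locally absolutely continuous. Finally, let
\[
w(z)=\frac{1+|z|^2}{|\im z|}\ge2 .
\]

\begin{Theorem}\label{T4}
There is an action of $\mathcal B\times\R$ on $\widehat{\mathcal C}$, with $\R$ acting by shifts, and an $\SL$-cocycle $T(f,x;H)$ that extends the shift cocycle and has the following properties.

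\textup{(a)} $T(f,x;H)$ is a Toda map from $H$ to $(f,x)\cdot H$.

\textup{(b)} The subgroup $\mathcal B_0\times\R$ leaves $\mathcal C$ invariant.

\textup{(c)} If $H$ has the $m$ functions of $J\in\JJ$, then $T(f,0;H)=K\,\Theta(f,0;J)$, where $K^{-1}$ is the value of $\Theta(f,0;J)$ at $z=0$.

\textup{(d)} On systems with genuine $m_\pm$, the matrix $T(f,0;H)$ depends only on $f$ and $m_\pm$, and $T(sf,0;H)$ is real analytic in $s\in\R$. If $f(t)\to0$ as $t\to\pm\infty$, then $T(f,0;H)$ is continuous in $m_\pm$ with respect to locally uniform convergence.

\textup{(e)} If $m_\pm$ are genuine, then the multiplier of $T(f,0;H)$ satisfies
\begin{equation}\label{mult}
\log|\mu(z)e^{f(z)}|=O(\log w(z)),\qquad z\in\C^+ .
\end{equation}
Every Toda map from $H$ that satisfies \eqref{mult} equals $KT(f,x;H)$ for some $K\in\mathrm{SL}(2,\R)$, $x\in\R$.
\end{Theorem}

For each $f\in\mathcal B_0$ we thus obtain an action of $\R\times\R$ on $\mathcal C$ with a joint cocycle, as sought in \cite[Section 6]{RemToda}, and the shift does not have to be twisted. There is no conflict with \cite{HOng}, because our generators need not be polynomials in $z$. The group $\mathcal B_0$ contains the functions $p(z)e^{-\delta z^2}$, $\delta>0$, for all real polynomials $p$, so it is dense in $\mathcal O$. Non-constant polynomials themselves cannot be admitted, as we show at the end of Section 6. We do not determine the largest admissible class of functions $f$, and we have no analog of Theorem \ref{T1}(b) for canonical systems.

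\section{Proof of Theorems \ref{T1}, \ref{T2}}
If $\|J\|\le R$, then $m_+$ and $1/m_-$ are holomorphic on $|z|>R$ and at $\infty$, with $m_+=-1/z+O(z^{-2})$ and $1/m_-=O(1/z)$. So
\[
U(J)=\begin{pmatrix}1&m_+\\-1/m_-&1\end{pmatrix}
\]
is holomorphic at $\infty$, with value $1$ there. Let $T$ be a Toda map between $J,\wt J\in\JJ_R$. For large $|z|$,
\begin{equation}\label{TU}
T=U(\wt J)\diag(\kappa/\mu,\mu)\,U(J)^{-1},\qquad \kappa=\frac{\det U(J)}{\det U(\wt J)}\to1 .
\end{equation}
The multiplier $\mu=T_{21}m_++T_{22}$ is holomorphic on $|z|>R$ and real for real $z$. It has no zeros there, since $T$ is invertible. Splitting the Laurent series of a logarithm, we obtain a unique representation
\[
\mu(z)=\epsilon\,z^{-k}e^{-f(z)+\psi(z)},
\]
with $\epsilon=\pm1$, $k\in\Z$, $f\in\mathcal O$, $f(0)=0$, and $\psi$ holomorphic on $|z|>R$ and at $\infty$, and real for real $z$. We call $(f,k,\epsilon)$ the \emph{index} of $T$. When Toda maps are composed, the multipliers are multiplied, so $f$ and $k$ add.

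\begin{Lemma}\label{Lindex}
The index of $\Theta(f,k;J)$ is $(f-f(0),k,1)$.
\end{Lemma}
\begin{proof}
The multiplier of $T(1;J)$ is $-a_1m_+=a_1/z+O(z^{-2})$, so it remains to treat $k=0$. By definition \cite[Section 4]{OngR}, $\Theta(t)=\Theta(tf,0;J)$ solves $\dot\Theta=B((tf,0)\cdot J)\Theta$, where the second row of $B(J)$ is
\begin{align*}
B_{21}&=2a_0^2[fr_{00}],\\
B_{22}&=2(z-b_1)[fr_{11}]-[f\cdot(2a_1r_{21}-1)]-\langle\delta_1,f(J)\delta_1\rangle .
\end{align*}
Here $r_{jl}=\langle\delta_j,(J-z)^{-1}\delta_l\rangle$, and $[\ldots]$ is the power series part of the Laurent series at infinity. The multiplier obeys $\dot\mu/\mu=B_{21}m_++B_{22}$, with the right-hand side evaluated along the flow. Up to a term that is bounded near $z=\infty$, uniformly on $\JJ_R$, this equals
\[
f\cdot\bigl(2a_0^2r_{00}m_++2(z-b_1)r_{11}-2a_1r_{21}+1\bigr)=-f,
\]
because $a_0r_{00}m_+=-r_{10}$ and $(z-b_1)r_{11}=a_1r_{21}+a_0r_{01}-1$. Now integrate over $0\le t\le1$.
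\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $(f,k,\epsilon)$ be the index of $T$. Then $T_0=\epsilon T\Theta(f,k;J)^{-1}$ is a Toda map from $(f,k)\cdot J$ to $\wt J$, and its multiplier tends to a number $c>0$ as $z\to\infty$. By \eqref{TU} and Liouville's theorem, $T_0=\diag(1/c,c)$. This map multiplies $m_+$ by $c^{-2}$. Both $m_+$ functions are asymptotic to $-1/z$, so $c=1$. Hence $T_0=1$ and $\wt J=(f,k)\cdot J$. Uniqueness follows from Lemma \ref{Lindex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Since $G$ is abelian,
\begin{equation}\label{comm}
T(g;S^nJ)\,T(n;J)=T(n;g\cdot J)\,T(g;J).
\end{equation}

(a) Theorem \ref{T2} shows that (i) implies (iii). Assume (iii). Then \eqref{comm} and the same identity for $\Theta$ give
\begin{equation}\label{orbit}
T(g;S^nJ)=\epsilon\,\Theta(f,k;S^nJ),\qquad n\in\Z .
\end{equation}
So $T(g-k;S^nJ)=\epsilon\,\Theta(f,0;S^nJ)$. This is bounded in $n$, because for each $z$ the generator $B$ is bounded on $\JJ_R$ \cite[Section 4]{OngR}. We have proved (ii).

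Assume (ii). The shift cocycle consists of Toda maps, so we may replace $g$ by $g-k$ and take $k=0$. Fix $z\in\C^+$ and put
\[
F_n=T(n;J)(m_+(J),1)^t,\qquad \wt F_n=T(n;g\cdot J)(m_+(g\cdot J),1)^t .
\]
These vectors decay exponentially as $n\to\infty$, since the Green function of a bounded Jacobi matrix does. By \eqref{comm},
\[
\det\bigl(T(g;J)F_0,\wt F_0\bigr)=\det\bigl(T(g;S^nJ)F_n,\wt F_n\bigr),
\]
and the right-hand side tends to zero along a subsequence. So $T(g;J)$ updates $m_+$. The argument for $m_-$ uses $n\to-\infty$.

(b) There is a $J_*\in\JJ_R$ whose forward and backward shift orbits both accumulate at every point of $\JJ_R$. To construct it, take a countable dense family of finite Jacobi matrices of norm $<R$, and list them so that each occurs infinitely often in both directions. If the $j$th block has norm $R-\delta_j$, couple it to the next one by the coefficient $\frac12\min(\delta_j,\delta_{j+1})$. The resulting matrix has norm at most $R$.

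By continuity, \eqref{bdd} holds on the orbit of $J_*$, and hence so does (i). In particular, for fixed $z\in\C^+$, the point
\[
\zeta(J)=T(g;J)\,m_+(z;J)
\]
lies in $\C^+$ for a dense set of $J\in\JJ_R$. Since $m_+$ is continuous on $\JJ_R$, we have $\zeta(J)\in\C^+\cup\R_\infty$ for all $J\in\JJ_R$. By \eqref{comm}, $T(n;g\cdot J)\zeta(J)=\zeta(S^nJ)$. So $\zeta(J)$ lies in all the Weyl disks of $g\cdot J$, and therefore $\zeta(J)=m_+(z;g\cdot J)$. (Weyl disks are used in a similar way in \cite[Section 6]{RemToda}.) The same reasoning applies to $m_-$. Thus (i) and (iii) hold on $\JJ_R$.

In particular $\|g\cdot J\|=\|J\|$, so the multiplier $\mu$ of $T(g;J)$ has no zeros on $|z|>R$. It is continuous in $J\in\JJ_R$, locally uniformly in $|z|>R$. The index is then continuous as well: $-k$ is the winding number of $\mu$, $-f'$ is the power series part of $\mu'/\mu$, and $\epsilon$ is the sign of $\mu(R+1)$. By \eqref{orbit}, the index is constant on the orbit of $J_*$. So it is constant on $\JJ_R$, and thus on $\JJ$.
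\end{proof}

Here is the promised counterexample. Let $G=\R\times\Z$, with $\R$ acting trivially. Let $J_0$ have the coefficients $a_n=1$, $b_n=\delta_{n0}$, so that distinct shifts of $J_0$ have distance $1$ in the operator norm. Put $\chi(J)=\max(0,1-4\|J-J_0\|)$ and
\[
Y(J)=\sum_{n\in\Z}\chi(S^nJ)\,T(n;J)^{-1}\Omega\,T(n;J).
\]
Locally in the norm topology, at most one term is non-zero. We have $Y(SJ)T(1;J)=T(1;J)Y(J)$, so $T(t,n;J)=T(n;J)e^{tY(J)}$ is a norm continuous $\SL$-cocycle that extends the shift cocycle. But $T(\pi/2,0;J_0)=\Omega$ does not fix $m_+(J_0)$.

\section{Proof of Theorem \ref{T3}}
For $p\in\C^2$, let $Q(p)=\im(p^*\Omega p)$. This form is indefinite and invariant under $\mathrm{SL}(2,\R)$, and $Q((m,1)^t)=2\im m$. Solutions of a canonical system satisfy $Q(u)'=-2(\im z)\,u^*Hu$.

\begin{Lemma}\label{Lshift}
Let $T$ be a Toda map from $H$ to $\wt H$, both trace normed, with $T(0)=1$. If $Q(T(z)p)\le Q(p)$ for all $p\in\C^2$, $z\in\C^+$, then $T=T(x;H)$ for some $x\ge0$. If the reverse inequality holds, then $T=T(x;H)$ for some $x\le0$.
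\end{Lemma}
\begin{proof}
By the Potapov--de Branges theorem \cite[Theorem 5.2]{Rembook}, the first inequality implies that $T$ is the transfer matrix of a trace normed system on an interval $[0,x]$. Continue this system by the right half of $\wt H$. The result has the $m$ function $T^{-1}\wt m_+=m_+$, so it is the right half of $H$. For the second claim, apply the first one to $T^{-1}$.
\end{proof}

The next lemma is a variant of the one that de Branges uses for his ordering theorem.

\begin{Lemma}\label{LdB}
Let $F_\pm$ be non-constant entire functions such that $\min(|F_+|,|F_-|)\le1$ on $|\im z|\ge1$. Then there is $c>0$ such that, for all large $r$,
\[
\log\max_{|z|=r}|F_+|\cdot\log\max_{|z|=r}|F_-|\ge cr^2 .
\]
\end{Lemma}
\begin{proof}
Let $\theta_\pm(s)$ be the angular measure of $\{|z|=s,\ |F_\pm|>1\}$, with $\theta_\pm(s)=\infty$ if this set is the whole circle. The Carleman--Tsuji inequality \cite[Theorem III.68]{Tsuji} states that
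\[
\log\log\max_{|z|=r}|F_\pm|\ge\pi\int_{r_0}^{r/2}\frac{ds}{s\theta_\pm(s)}-C .
\]
The two sets can overlap only in $|\im z|<1$. So either $\theta_++\theta_-\le2\pi+O(1/s)$, or one of the angles is infinite and the other is $O(1/s)$. In both cases $\pi/\theta_++\pi/\theta_-\ge2-O(1/s)$. Now add the two inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The entries of a transfer matrix belong to the Cartwright class \cite{dB,Rembook}, so they satisfy \eqref{growth}. For the converse, assume \eqref{growth} and take $H$ trace normed. We write $y=\im z$, and a tilde refers to the target of $T$.

\emph{Step 1: two entire functions.}
Let $u_\pm=(\pm m_\pm,1)^t$, or $u_\pm=(1,0)^t$ if $m_\pm\equiv\infty$. Since $H$ is non-trivial, $\det(u_+,u_-)$ has no zeros in $\C^+$. Put $v_\pm=u_\pm/\sqrt{\det(u_+,u_-)}$ and
\begin{equation}\label{defM}
M=-\tfrac12(v_+v_-^t+v_-v_+^t),\qquad\text{so that}\quad M\pm\tfrac12\Omega=-v_\pm v_\mp^t .
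\end{equation}
This is the Weyl matrix of $H$. It is a matrix Herglotz function,
\[
M(z)=M_0+\Lambda z+\int\Bigl(\frac1{t-z}-\frac t{1+t^2}\Bigr)d\rho(t),
\]
with $M_0$ real symmetric, $\Lambda\ge0$ and $\rho\ge0$. We use this formula to define $M$ on $\C^-$ also.

We have $Tv_\pm=\lambda^{\pm1}\wt v_\pm$ with $\lambda$ holomorphic and free of zeros in $\C^+$. Hence $\wt M=TMT^t$. Let $h=\log|\lambda|$. Finite Herglotz functions are $O(w)$, so $\log\|v_\pm\|$ and $\log\|\wt v_\pm\|$ are $O(\log w)$. It follows that
\begin{equation}\label{Th}
\log\|T\|=|h|+O(\log w)\qquad\text{on }\C^+ .
\end{equation}

Difference quotients of entire functions are entire. So on $|z|<r$, the functions $TM$ and $TMT^t$ differ by holomorphic functions from
\[
\int_{|t|<r}\frac{T(t)\,d\rho(t)}{t-z}\qquad\text{and}\qquad\int_{|t|<r}\frac{T(t)\,d\rho(t)\,T(t)^t}{t-z},
\]
respectively. In particular, $d\wt\rho=T\,d\rho\,T^t$. The $4\times4$ matrix measure
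\begin{equation}\label{rho4}
\begin{pmatrix}d\rho&d\rho\,T^t\\T\,d\rho&d\wt\rho\end{pmatrix}=\begin{pmatrix}1\\T\end{pmatrix}d\rho\,\begin{pmatrix}1&T^t\end{pmatrix}
\end{equation}
is positive. Its diagonal blocks integrate $(1+t^2)^{-1}$, so all its entries do, and we may define
\[
N(z)=\int\Bigl(\frac1{t-z}-\frac t{1+t^2}\Bigr)T(t)\,d\rho(t).
\]
Then $N=O(w)$, and $N=o(|z|)$ along non-horizontal rays. For $\sigma=\pm$, put
\[
X_\sigma=T\bigl(M+\tfrac\sigma2\Omega\bigr),\qquad E_\sigma=X_\sigma-N .
\]
The functions $E_\pm$ are entire and real on $\R$. On $\C^+$ we have $X_\sigma=-\lambda^\sigma\wt v_\sigma v_{-\sigma}^t$, and therefore
\begin{gather}
\log\|X_\sigma\|=\sigma h+O(\log w),\label{Xh}\\
\|X_+\|\,\|X_-\|=\|M+\tfrac12\Omega\|\,\|\wt M+\tfrac12\Omega\|=O(w^2).\label{XX}
\end{gather}

We have $\|E_\sigma\|\le Cw\|T\|$, and $|z^2-r^2|=2r|y|$ on $|z|=r$. So the maximum principle, applied to $(z^2-r^2)E_\sigma$, gives
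\begin{equation}\label{ET}
\max_{|z|\le r/2}\|E_\sigma\|\le Cr\max_{|z|=r}\|T\|,\qquad r\ge1 .
\end{equation}
Thus $\log^+\|E_\sigma\|=o(|z|^2)$. The Phragm\'en--Lindel\"of principle in four sectors of opening $\pi/2$ now yields the following statement.
\begin{itemize}
\item[($*$)] If $X_\sigma=O(|z|^n)$, $n\ge1$, along the rays $\arg z=\pi/4$ and $\arg z=3\pi/4$, then $E_\sigma$ is a polynomial of degree at most $n$.
\end{itemize}

\emph{Step 2: one of $E_\pm$ is a polynomial.}
Consider the half disk with center $t\in\R$ and radius $|t|/2$. Seen from $t+iy$ with $0<y\le1$, its arc has harmonic measure $O(1/|t|)$. Since $\log\|T\|$ is subharmonic and symmetric about $\R$, \eqref{growth} implies
\begin{equation}\label{strip}
\log\|T(t+iy)\|=o(|t|),\qquad |y|\le1 .
\end{equation}
By \eqref{Th}, the harmonic function $h_1(z)=h(z+i)$ is $o(|z|^2)$ on $y\ge0$ and $o(|t|)$ on $\R$. Let
\[
h_2(z)=\frac y\pi\int\Bigl(\frac1{|t-z|^2}-\frac{\chi_{\{|t|>1\}}}{t^2}\Bigr)h_1(t)\,dt .
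\]
This is harmonic, with the same boundary values as $h_1$. Put $r=|z|\ge1$. The Poisson integral of $h_1$ over $|t|<2r$ is $o(r)$, and the expression in parentheses is $O(r/|t|^3)$ for $|t|>2r$. Hence
\[
h_2(z)=-\frac y\pi\int_{1<|t|<2r}\frac{h_1(t)}{t^2}\,dt+o(r).
\]
So $h_1-h_2$ is $o(|z|^2)$ and vanishes on $\R$. By reflection, it is a multiple of $y$. We conclude that there is a continuous function $\tau$ with
\[
h_1(z)=\tau(|z|)\,y+o(|z|),\qquad y\ge0 .
\]

Suppose first that $\liminf_{r\to\infty}|\tau(r)|>0$. Then $\tau$ is eventually of one sign, say $-\sigma$. So $\sigma h\le0$ far out on the two rays in ($*$), and $E_\sigma$ is a polynomial by \eqref{Xh}.

Otherwise $\tau(r_n)\to0$ for some $r_n\to\infty$. By \eqref{Th}, \eqref{strip} and symmetry, $\log\|T\|=o(r_n)$ on the closed curve formed by the upper half of $|z-i|=r_n$, its reflection, and two vertical segments. By \eqref{ET},
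\begin{equation}\label{small}
\log^+\max_{|z|\le r_n/2}\|E_\pm\|=o(r_n).
\end{equation}
Assume that both $E_\pm$ have a transcendental entry $e_\pm$. By \eqref{XX}, we have $\min(\|E_+\|,\|E_-\|)\le C(1+|z|^2)$ on $|y|\ge1$. So for small $\delta>0$, the functions
\[
F_\pm(z)=\delta z^{-2}\bigl(e_\pm(z)-e_\pm(0)-e_\pm'(0)z\bigr)
\]
satisfy the hypotheses of Lemma \ref{LdB}. This contradicts \eqref{small}.

\emph{Step 3: positivity.}
Let $\beta=\|\Lambda\|\,\|\wt\Lambda\|$. We claim that for some $\sigma$,
\begin{equation}\label{lin}
E_\sigma(z)=C_0+C_1z,\qquad\|C_1\|^2\le\beta .
\end{equation}
Suppose that the polynomial $E_\sigma$ from Step 2 is not of this form. Then it is not constant, so $\|X_\sigma\|\ge c|z|$ far out on the two rays. By \eqref{XX} and ($*$), $E_{-\sigma}$ has degree at most $1$. Moreover, $\lim\|X_\sigma(iy)\|/y\in(\sqrt\beta,\infty]$, while \eqref{XX} shows that $\|X_+(iy)\|\,\|X_-(iy)\|/y^2\to\beta$. So $E_{-\sigma}$ satisfies \eqref{lin}.

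Fix a $\sigma$ with \eqref{lin}. Then
\begin{equation}\label{pos}
\begin{pmatrix}\Lambda&C_1^t\\C_1&\wt\Lambda\end{pmatrix}\ge0 .
\end{equation}
This is clear if $C_1=0$. If not, then $\Lambda,\wt\Lambda\ne0$. By \eqref{defM}, $\Lambda=\lim(-v_\pm v_\mp^t)(iy)/(iy)$. So $\Lambda=\|\Lambda\|ee^t$ for a real unit vector $e$, and the lines spanned by $v_\pm(iy)$ converge to $\C e$. Define $\wt e$ in the same way. Since $C_1=\lim X_\sigma(iy)/(iy)$ and $X_\sigma=-\lambda^\sigma\wt v_\sigma v_{-\sigma}^t$, we obtain $C_1=\gamma\wt ee^t$ with $\gamma$ real. As $\gamma^2\le\beta$, \eqref{pos} follows.

By \eqref{rho4}, \eqref{lin} and \eqref{pos},
\[
\mathbf M=\begin{pmatrix}M&X_\sigma^t\\X_\sigma&\wt M\end{pmatrix}
\]
is a matrix Herglotz function. Let $p\in\C^2$, $z\in\C^+$, $q=\Omega Tp$ and $\mathbf q=(-T^tq,q)$. Using $T\Omega T^t=\Omega$ and $T^tq=\Omega p$, we compute $\mathbf{Mq}=-\frac\sigma2(\Omega T^tq,\Omega q)$ and
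\[
0\le\im\mathbf q^*\mathbf{Mq}=\tfrac\sigma2\bigl(Q(T^tq)-Q(q)\bigr)=\tfrac\sigma2\bigl(Q(p)-Q(Tp)\bigr).
\]
Lemma \ref{Lshift}, applied to $T(0)^{-1}T$, finishes the proof.
\end{proof}

\section{Deformation of the half line subspaces}
Let $\HH$ be a Hilbert space with a conjugation; scalar products are linear in the second argument. Let $\cA\subseteq\HH\oplus\HH$ be a real self-adjoint relation, with elements $\bu=(u,\hat u)$. For $z\notin\R$, the map $\bu\mapsto\hat u-zu$ is an isomorphism of $\cA$ onto $\HH$. We denote its inverse by $\bR(z)$. The first component of $\bR(z)$ is the resolvent $R(z)$.

For a bounded Borel function $\varphi$ on $\R_\infty$, the operator $\varphi(\cA)$ is defined by the spectral theorem, and it acts as $\varphi(\infty)$ on the multivalued part. It acts on $\cA$ componentwise and commutes with $\bR(z)$. With $q_z(t)=(t-i)/(t-z)$, we have
\begin{equation}\label{res}
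\bR(z)=\bR(i)q_z(\cA),\qquad\bR(z)-\bR(\zeta)=(z-\zeta)\bR(z)R(\zeta).
\end{equation}
For an orthogonal projection $P$, let $\HH_+=P\HH$, $\HH_-=(1-P)\HH$, and
\[
\omega_P(\bu,\bv)=\langle u,P\hat v\rangle-\langle\hat u,Pv\rangle,\qquad\bu,\bv\in\cA .
\]
Since $\cA$ is symmetric, $\omega_{1-P}=-\omega_P$.

\begin{Definition}
A \emph{cut} of $\cA$ is a pair $(P,\Gamma)$, consisting of a real orthogonal projection $P$ and a bounded real surjection $\Gamma:\cA\to\C^2$, such that
\begin{equation}\label{green}
\omega_P(\bu,\bv)=(\Gamma\bu)^*\Omega\,\Gamma\bv .
\end{equation}
\end{Definition}
Note that $\Gamma\bu=0$ if and only if $\omega_P(\bu,\cdot)=0$. In particular, $\Gamma\bu=0$ if $u,\hat u\in\HH_-$ or $u,\hat u\in\HH_+$. For $\bu=\bR(z)g$, \eqref{green} gives
\begin{equation}\label{Qid}
Q(\Gamma\bu)=2(\im z)\|Pu\|^2+2\im\langle u,Pg\rangle .
\end{equation}

\begin{Lemma}\label{Lcut}
Let $(P,\Gamma)$ be a cut. There are genuine Herglotz functions $m_\pm$, extended to $\C^-$ by reflection, such that $\Gamma\bR(z)\HH_\mp$ is spanned by $u_\pm(z)=(\pm m_\pm(z),1)^t$. There are vectors $\psi_z^\pm\in\HH_\pm$, $z\notin\R$, with
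\begin{gather}
\Gamma\bR(z)g=-\frac{\langle\psi^-_{\bar z},g\rangle u_+(z)+\langle\psi^+_{\bar z},g\rangle u_-(z)}{m_+(z)+m_-(z)},\label{GR}\\
\langle\psi_z^\pm,\psi_\zeta^\pm\rangle=\frac{m_\pm(\zeta)-m_\pm(\bar z)}{\zeta-\bar z}.\label{gram}
\end{gather}
Their closed span $\HH_0$ reduces $\cA$ and $P$, and $\Gamma$ vanishes on the part of $\cA$ in $\HH_0^\perp$. The part of $(\cA,P,\Gamma)$ in $\HH_0$ is determined by $m_\pm$ up to unitary equivalence.
\end{Lemma}
\begin{proof}
Let $z\in\C^+$ and $\bu\in\bR(z)\HH_-$. By \eqref{Qid}, $Q(\Gamma\bu)\ge0$. Equality implies $Pu=P\hat u=0$ and thus $\Gamma\bu=0$. So $Q$ is positive definite on $\Gamma\bR(z)\HH_-$. Similarly, it is negative definite on $\Gamma\bR(z)\HH_+$. These two spaces span $\C^2$, so they are lines. They depend holomorphically on $z$, and this gives $m_\pm$.

Put $\psi_z^+=Pu$, where $\bu\in\bR(z)\HH_-$ and $\Gamma\bu=u_+(z)$. Put $\psi_z^-=(1-P)u$, where $\bu\in\bR(z)\HH_+$ and $\Gamma\bu=u_-(z)$. By \eqref{Qid} and its analog for $1-P$, the choice of $\bu$ does not matter. Now \eqref{green} gives \eqref{gram} and
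\[
\langle\psi^\pm_{\bar z},g\rangle=\pm u_\pm(z)^t\Omega\,\Gamma\bR(z)g ,
\]
which is equivalent to \eqref{GR}. (For $\zeta=\bar z$, read \eqref{gram} as a derivative.)

Clearly $\HH_0$ reduces $P$. By \eqref{GR}, $\HH_0^\perp=\{g:\Gamma\bR(z)g=0\text{ for all }z\}$, and this space is invariant under all resolvents by \eqref{res}. Given two cuts with the same $m_\pm$, \eqref{gram} shows that matching the vectors $\psi_z^\pm$ defines a unitary map between the spaces $\HH_0$. It intertwines the projections and the maps $\Gamma\bR(z)$. It also intertwines the resolvents, by \eqref{res}, because $g\in\HH_0$ is determined by the function $z\mapsto\Gamma\bR(z)g$.
\end{proof}

We need two examples. For $J\in\JJ$, let $\cA$ be the graph of $J$, let $P$ project onto $\ell^2(\{n\ge1\})$, and let $\Gamma\bu=(u_1,-a_0u_0)^t$. This is a cut, and its $m$ functions are those of $J$.

For a non-trivial trace normed $H$, let $\HH=L^2_H(\R)$ and $\cA=\{(u,\hat u):\Omega u'=-H\hat u\}$. We use the following facts from \cite[Chapters 2, 3]{Rembook}. The relation $\cA$ is self-adjoint, and its compactly supported elements are dense in it. Each $\bu\in\cA$ determines an absolutely continuous function $u$, and $\bu\mapsto u(x)$ is bounded, locally uniformly in $x$. The resolvent is given by the usual Green function built from $y_\pm$. Let $I(H)$ be the open interval obtained by removing from $\R$ the closed singular half lines of $H$, if there are any. So $x\in I(H)$ if and only if both $m$ functions of $S_xH$ are genuine. For such $x$, Green's identity shows that
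\begin{equation}\label{cutx}
P_x=\chi_{(x,\infty)},\qquad\Gamma_x\bu=u(x)
\end{equation}
is a cut, and its $m$ functions are those of $S_xH$.

We now deform a general cut. Let $f\in\mathcal B$, set $f(\infty)=0$, and put $\Phi=e^{f(\cA)}$. The spaces
\[
\wt\HH_-=\Phi\HH_-,\qquad\wt\HH_+=\Phi^{-1}\HH_+
\]
are orthogonal complements of each other. Let $\wt P$ be the projection onto $\wt\HH_+$, and define
\begin{equation}\label{defL}
D(z)=e^{-f(z)}\Phi(1-P)+e^{f(z)}\Phi^{-1}P,\qquad L(z)=\bR(z)D(z)\bR(z)^{-1}.
\end{equation}

\begin{Proposition}\label{Pdress}
$L(z)$ extends to an entire function whose values are invertible operators on $\cA$. If $\wt\Gamma=\Gamma L(0)^{-1}$, then $(\wt P,\wt\Gamma)$ is a cut, and
\begin{equation}\label{defT}
\wt\Gamma L(z)=T_f(z)\Gamma
\end{equation}
defines a Toda map $T_f$ from $m_\pm$ to the $m$ functions $\wt m_\pm$ of the new cut. We have $T_f(0)=1$, and $T_f$ depends only on $f$ and $m_\pm$. Moreover,
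\begin{equation}\label{cocf}
T_{f_1+f_2}(m_\pm)=T_{f_2}\bigl(T_{f_1}\cdot m_\pm\bigr)\,T_{f_1}(m_\pm),
\end{equation}
where $T_{f_1}\cdot m_\pm$ denotes the target of $T_{f_1}(m_\pm)$.
\end{Proposition}
\begin{proof}
Put $\varphi_z^\pm(t)=q_z(t)\bigl(e^{\pm(f(t)-f(z))}-1\bigr)$. These are entire functions of $z$ with values in the bounded Borel functions on $\R_\infty$, because the singularity at $t=z$ is removable and $f$ is bounded on $\R$. By \eqref{res},
\begin{equation}\label{Lent}
\bR(i)^{-1}L(z)\bR(i)=1+\bigl(\varphi_z^+(\cA)(1-P)+\varphi_z^-(\cA)P\bigr)\,(1/q_z)(\cA).
\end{equation}
So $L$ is entire, and it is real for real $z$.

The operator $D(z)$ maps $\HH_\pm$ onto $\wt\HH_\pm$. Hence forming $D$ for $(f_1,P)$ and then for $(f_2,\wt P)$ and composing gives $D$ for $(f_1+f_2,P)$. The same then holds for $L$. In particular, $L(z)^{-1}$ is the entire function that belongs to $(-f,\wt P)$.

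Let $z\notin\R$, $\bu=\bR(\bar z)g$ and $\bv=\bR(z)k$, and decompose $g=g_++g_-$, $k=k_++k_-$ along $\HH_\pm$. Then
\[
\omega_P(\bu,\bv)=\langle g_-,R(z)k_+\rangle-\langle g_+,R(z)k_-\rangle .
\]
Both terms are unchanged if $g$, $k$, $P$ are replaced by $D(\bar z)g$, $D(z)k$, $\wt P$, since $\Phi$ is self-adjoint and commutes with $R(z)$. Therefore
\begin{equation}\label{sympl}
\omega_{\wt P}\bigl(L(\bar z)\bu,L(z)\bv\bigr)=\omega_P(\bu,\bv),
\end{equation}
and by continuity this holds for all $z\in\C$.

For $z=0$, \eqref{sympl} says that $(\wt P,\wt\Gamma)$ is a cut. Since $L(\bar z)$ is onto, \eqref{sympl} also shows that $L(z)$ maps $\ker\Gamma$ into $\ker\wt\Gamma$. So \eqref{defT} defines an entire matrix function, real on $\R$, with $T_f(0)=1$. Now \eqref{sympl} reads $T_f^t\Omega T_f=\Omega$, so $\det T_f=1$. We have
\begin{equation}\label{TGR}
T_f(z)\Gamma\bR(z)g=e^{\pm f(z)}\,\wt\Gamma\bR(z)\Phi^{\mp1}g,\qquad g\in\HH_\pm .
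\end{equation}
Thus $T_f$ is a Toda map from $m_\pm$ to $\wt m_\pm$. The whole construction respects the decomposition $\HH_0\oplus\HH_0^\perp$, so Lemma \ref{Lcut} shows that $T_f$ depends only on $f$ and $m_\pm$. Finally, \eqref{cocf} follows from the composition law for $L$.
\end{proof}

By \eqref{cutx}, every pair of genuine Herglotz functions comes from a cut, so $T_f$ is defined for all such pairs. It will serve as $T(f,0;H)$.

\begin{Proposition}\label{Pprop}
$T_f$ has the properties stated for $T(f,0;H)$ in Theorem \textup{\ref{T4}(c), (d)}, and its multiplier satisfies \eqref{mult}.
\end{Proposition}
\begin{proof}
(c) Use the cut of $J$ described above. The vectors $z\Gamma\bR(z)\delta_1$ and $z\Gamma\bR(z)\delta_0$ are multiples of the first and second column of $U(J)$, with factors that tend to $-1$ and $a_0$ as $z\to\infty$. Since $\bR(z)=O(1/z)$ here, \eqref{TGR} shows that $T_fU(J)\diag(e^{-f},e^f)$ is bounded near $\infty$. By \eqref{TU} and Lemma \ref{Lindex}, $\Theta(f,0;J)U(J)\diag(e^{-f},e^f)$ has a bounded inverse there. So $T_f\Theta(f,0;J)^{-1}$ is constant, and we find its value at $z=0$.

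(d) We have $T_f(z)\Gamma=\Gamma L(0)^{-1}L(z)$. If $f$ is replaced by $sf$, then \eqref{Lent} is entire in $s$, and it is invertible for real $s$. This gives the analyticity.

Now let $f(t)\to0$ as $t\to\pm\infty$, and put $W=\bR(i)^{-1}L(0)^{-1}L(z)\bR(i)$. By \eqref{GR} and \eqref{gram}, the entries of $T_f(z)$ are linear combinations of the four numbers $\langle\psi_{-i}^\pm,W\psi_{-i}^\pm\rangle$, with coefficients that are continuous in $m_\pm(i)$. All functions of $\cA$ in \eqref{Lent}, and in the corresponding formula for $L(0)^{-1}$, are continuous on $\R_\infty$. Moreover,
\[
\wt P=\Phi^{-1}(P\Phi^{-2}P+1-P)^{-1}P\Phi^{-1},
\]
and the operator that is inverted has its spectrum in a compact subset of $(0,\infty)$ that depends only on $f$. By the Stone--Weierstrass theorem, $W$ is a norm limit, uniformly over all cuts, of non-commutative polynomials in $P$ and resolvents $R(\zeta)$. We can arrange that in each monomial the points $\zeta$ are distinct and different from $-i$.

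By \eqref{res} and \eqref{GR}, for $\zeta\ne\zeta'$ the vectors $R(\zeta)\psi_{\zeta'}^\pm$ are linear combinations of $\psi_\zeta^\pm,\psi_{\zeta'}^\pm$, with coefficients that are continuous in $m_\pm$. So \eqref{gram} shows that the matrix elements of such polynomials are continuous in $m_\pm$. Hence $T_f(z)$ is continuous in $m_\pm$ for each $z$. The convergence is locally uniform in $z$, because \eqref{Lent} bounds $W$ locally uniformly in $z$ and uniformly over all cuts.

It remains to prove \eqref{mult}. For $g\in\HH_-$, \eqref{GR} and \eqref{TGR} give
\[
\mu e^f\,\frac{\langle\psi_{\bar z}^-,g\rangle}{m_++m_-}=\frac{\langle\wt\psi_{\bar z}^-,\Phi g\rangle}{\wt m_++\wt m_-}.
\]
Take the supremum over $\|g\|=1$. Since $\Phi:\HH_-\to\wt\HH_-$ is an isomorphism, \eqref{gram} shows that $|\mu e^f|$ is comparable to
\[
\frac{|m_++m_-|}{|\wt m_++\wt m_-|}\Bigl(\frac{\im\wt m_-}{\im m_-}\Bigr)^{1/2}.
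\]
A genuine Herglotz function $m$ satisfies $c/w\le\im m\le|m|\le Cw$, and \eqref{mult} follows.
\end{proof}

\section{Proof of Theorem \ref{T4}}
We still have to show that these maps commute with the shift. For a trace normed $H$ with $0\in I(H)$, write $T_f(H)$ for the Toda map of Proposition \ref{Pdress}, and $H^f$ for its trace normed target.

\begin{Proposition}\label{Pxi}
There is an increasing homeomorphism $\xi=\xi_{f,H}:I(H)\to I(H^f)$ with $\xi(0)=0$ such that
\begin{equation}\label{joint}
(S_xH)^f=S_{\xi(x)}H^f,\qquad T_f(S_xH)\,T(x;H)=T(\xi(x);H^f)\,T_f(H).
\end{equation}
An endpoint of $I(H)$ is finite if and only if the corresponding endpoint of $I(H^f)$ is. If $f\in\mathcal B_0$, then $\xi$ is locally Lipschitz.
\end{Proposition}
\begin{proof}
We deform all the cuts \eqref{cutx} at once, and indicate the cut by a subscript $x$. The spaces $\wt\HH_{+,x}=\Phi^{-1}L^2_H(x,\infty)$ decrease as $x$ increases.

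Let $x_1<x_2$ be points of $I(H)$, let $z\in\C^+$, and let $\bu=\bR(z)g$ with $g=0$ on $(x_1,x_2)$. Then $u$ solves the canonical system on this interval. The value $u(x_1)$ can be any vector in $\C^2$: we obtain the multiples of $y_+(x_1)$ from $g$ supported to the left of $x_1$, and those of $y_-(x_1)$ from $g$ supported to the right of $x_2$.

By \eqref{defL}, $D_x(z)g$ is the same vector $\wt g$ for all $x\in[x_1,x_2]$, and $(\wt P_{x_1}-\wt P_{x_2})\wt g=0$. Put $\wt\bu=\bR(z)\wt g=L_x(z)\bu$. By \eqref{defT}, $\wt\Gamma_x\wt\bu=T_f(S_xH)u(x)$ for these $x$. So
\begin{equation}\label{Yrel}
\wt\Gamma_{x_2}\wt\bu=Y\wt\Gamma_{x_1}\wt\bu,\qquad Y=T_f(S_{x_2}H)\,T(x_2-x_1;S_{x_1}H)\,T_f(S_{x_1}H)^{-1}.
\end{equation}
By \eqref{Qid},
\begin{equation}\label{mono}
Q(\wt\Gamma_{x_1}\wt\bu)-Q(\wt\Gamma_{x_2}\wt\bu)=2(\im z)\,\|(\wt P_{x_1}-\wt P_{x_2})\wt u\|^2\ge0 .
\end{equation}
Hence $Q(Yp)\le Q(p)$ for all $p\in\C^2$. Also, $Y$ is a Toda map from $(S_{x_1}H)^f$ to $(S_{x_2}H)^f$ with $Y(0)=1$. By Lemma \ref{Lshift}, it is the transfer matrix of $(S_{x_1}H)^f$ across an interval of non-negative length.

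For a trace normed system, $T(x;H)$ determines $x$, since its $z$ derivative at $0$ is $\Omega\int_0^xH$. So we have obtained a unique non-decreasing function $\xi:I(H)\to I(H^f)$ that satisfies \eqref{joint}. By uniqueness and \eqref{cocf},
\begin{equation}\label{xilaws}
\xi_{f_1+f_2,H}=\xi_{f_2,H^{f_1}}\circ\xi_{f_1,H},\qquad\xi_{f,S_aH}(x)=\xi_{f,H}(x+a)-\xi_{f,H}(a).
\end{equation}
Taking $f_2=-f_1$, we see that $\xi$ is a monotone bijection and thus a homeomorphism.

Next, consider the right endpoints; the left ones are treated in the same way. Since we may pass to $-f$, it suffices to rule out that $\sup I(H)=\infty$ while $\xi$ is bounded above. In this case, $T(\xi(x);H^f)$ converges to an invertible matrix as $x\to\infty$. So the Weyl matrices $M_x$ of $S_{\xi(x)}H^f$ stay bounded at $z=i$. By \eqref{GR}, \eqref{gram} and \eqref{defM},
\[
\|\wt\Gamma_x\bR(i)\|\le2\|M_x(i)+\tfrac12\Omega\|,
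\]
so the maps $\wt\Gamma_x$, $x\ge0$, are uniformly bounded. If $\bv\in\cA$ has compact support, then both components of $\Phi\bv$ lie in $\wt\HH_{-,x}$ for large $x$, and thus $\wt\Gamma_x\Phi\bv=0$. These elements $\Phi\bv$ are dense in $\cA$. Hence $\wt\Gamma_x\to0$ strongly. On the other hand, there is a $\wt\bu\in\bR(i)\wt\HH_{-,0}$ with $\wt\Gamma_0\wt\bu\ne0$. By \eqref{Yrel}, $\wt\Gamma_x\wt\bu=T(\xi(x);H^f)\wt\Gamma_0\wt\bu$, with $z=i$, and this does not tend to zero. This is a contradiction.

Finally, let $f\in\mathcal B_0$. Fix a compact interval $I_0\subseteq I(H)$, take $z=i$, and form $\wt\bu$ as above from a $g$ that vanishes on $I_0$. For $x\in I_0$ we have $\wt\Gamma_x\wt\bu=p(\xi(x))$, where $p$ solves the canonical system of $H^f$. So \eqref{mono} says that
\begin{equation}\label{pHp}
\int_{\xi(x_1)}^{\xi(x_2)}p^*H^fp=\|(\wt P_{x_1}-\wt P_{x_2})\wt u\|^2,\qquad x_1<x_2\text{ in }I_0 .
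\end{equation}
Let $v=\wt P_{x_1}\wt u$. Then $\Phi v$ vanishes to the left of $x_1$, and $\Phi^{-1}P_{x_2}\Phi v\in\wt\HH_{+,x_2}$. Hence
\[
\|(\wt P_{x_1}-\wt P_{x_2})\wt u\|=\operatorname{dist}(v,\wt\HH_{+,x_2})\le\|\Phi^{-1}\|\,\|\chi_{(x_1,x_2)}\Phi v\| .
\]
Since $\Phi^{-1}(\wt u-v)$ vanishes to the right of $x_1$, we have
\[
\Phi v=(\Phi-\Phi^{-1})v+\Phi^{-1}\wt u\qquad\text{on }(x_1,x_2).
\]
The function $(t-i)\sinh f(t)$ is bounded, and $f(\infty)=0$. So the right-hand side equals $R(i)k$, where $\|k\|$ is bounded independently of $x_1$. It is therefore represented by a function that is bounded on $I_0$, uniformly in $x_1$. Thus \eqref{pHp} is at most $C(x_2-x_1)$. Add these estimates for two choices of $g$ that give linearly independent solutions $p$. Since $\tr H^f=1$, the sum of the left-hand sides is at least $c(\xi(x_2)-\xi(x_1))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
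We first extend the definitions to all trace normed systems. If $0\in I(H)$, extend $\xi_{f,H}$ to a homeomorphism of $\R$ with slope $1$ outside $I(H)$. This is possible by the statement on the endpoints. For $x\notin I(H)$, use \eqref{joint} to define $(S_xH)^f$ and $T_f(S_xH)$, and use the second formula of \eqref{xilaws} to define $\xi_{f,S_xH}$. That formula also shows that the result does not depend on the base point chosen in $I(H)$. If $I(H)=\emptyset$, put $H^f=H$, $T_f(H)=1$ and $\xi(x)=x$.

The composition law in \eqref{xilaws} survives this extension. Hence \eqref{joint}, \eqref{xilaws} and
\[
T_{f_1+f_2}(H)=T_{f_2}(H^{f_1})\,T_{f_1}(H)
\]
now hold without restrictions, and $T_f(H)$ is always a Toda map from $H$ to $H^f$.

For $H=(H_0,\eta)\in\widehat{\mathcal C}$, define
\[
f\cdot H=(H_0^f,\ \xi_{f,H_0}\circ\eta),\qquad T(f,x;H)=T(x;f\cdot H)\,T_f(H_0).
\]
The shift is given by $S_xH=(S_{\eta(x)}H_0,\ \eta(x+\cdot)-\eta(x))$. By \eqref{joint} and \eqref{xilaws}, we have defined an action of $\mathcal B$ that commutes with it. The second identity in \eqref{joint} is the compatibility condition that makes $T(f,x;H)$ a cocycle for $\mathcal B\times\R$. Part (a) is clear.

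If $f\in\mathcal B_0$, then $\xi$ is monotone and continuous, and it is locally Lipschitz away from at most two points. So it is locally absolutely continuous, and so is $\xi\circ\eta$ whenever $\eta$ is. This proves (b). Parts (c), (d) and the estimate \eqref{mult} are contained in Proposition \ref{Pprop}.

Let $T$ be another Toda map from $H$ that satisfies \eqref{mult}. Then $T\,T(f,0;H)^{-1}$ is a Toda map from $f\cdot H$ whose multiplier obeys $\log|\mu|=O(\log w)$. By \eqref{Th}, its norm is at most $w^C$. It is therefore a polynomial, by the argument used for \eqref{ET}. By Theorem \ref{T3}, it equals $KT(x;f\cdot H)$. This completes the proof of (e).
\end{proof}

We conclude by showing that the classical flows themselves cannot be included. Let $T$ be a Toda map from the pair $m_\pm\equiv i$. The function $T(z)i$ takes values in $\C^+$ on $\R$. It equals $\wt m_+(z)$ on $\C^+$ and $-\overline{\wt m_-(\bar z)}$ on $\C^-$. So it maps $\C$ into $\C^+$ and is constant. Hence $\mu$ is entire and free of zeros, and $|\mu|$ is constant on $\R$. Suppose that \eqref{mult} holds for a real polynomial $f$. By reflection, $\log|\mu|$ is then a harmonic polynomial. So is $\log|\mu e^f|$, which must be constant by \eqref{mult}. Restricting to $\R$, we see that $f$ is constant.

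\begin{thebibliography}{99}
\bibitem{BHS} J.~Behrndt, S.~Hassi, and H.~de Snoo, \emph{Boundary value problems, Weyl functions, and differential operators}, Birkh\"auser, 2020.
\bibitem{dB} L.~de Branges, \emph{Hilbert spaces of entire functions}, Prentice-Hall, 1968.
\bibitem{DLT} P.~Deift, L.~C.~Li, and C.~Tomei, Toda flows with infinitely many variables, \emph{J. Funct. Anal.} 64 (1985), 358--402.
\bibitem{FR} M.~Forester and C.~Remling, Topological properties of reflectionless canonical systems, arXiv:2409.04862.
\bibitem{HOng} I.~Hur and D.~C.~Ong, Restrictions on the existence of a canonical system flow hierarchy, arXiv:1811.11366.
\bibitem{KKZ} X.~Kong, S.~Kotani, and S.~Zhang, Global flows for the KdV hierarchy with initial conditions having no restriction on Schr\"odinger spectra, arXiv:2611.29422.
\bibitem{KXZ} S.~Kotani, J.~Xu, and S.~Zhang, Toda flow with unbounded initial data, arXiv:2604.05434.
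\bibitem{Ong} D.~C.~Ong, On a description of the Toda hierarchy using cocycle maps, arXiv:1801.10021.
\bibitem{OngR} D.~C.~Ong and C.~Remling, Generalized Toda flows, \emph{Trans. Amer. Math. Soc.} 371 (2019), 5069--5081.
\bibitem{Rembook} C.~Remling, \emph{Spectral theory of canonical systems}, De Gruyter, 2018.
\bibitem{RemToda} C.~Remling, Toda maps, cocycles, and canonical systems, \emph{J. Spectr. Theory} 9 (2019), 1327--1365; arXiv:1712.00503.
\bibitem{RemPoly} C.~Remling, Polynomial Toda maps are transfer matrices, arXiv:2503.02153.
\bibitem{SW} G.~Segal and G.~Wilson, Loop groups and equations of KdV type, \emph{Publ. Math. IH\'ES} 61 (1985), 5--65.
\bibitem{Symes} W.~W.~Symes, The QR algorithm and scattering for the finite nonperiodic Toda lattice, \emph{Physica D} 4 (1982), 275--280.
\bibitem{Tsuji} M.~Tsuji, \emph{Potential theory in modern function theory}, Maruzen, 1959.
\bibitem{Zhang} S.~Zhang, Global well-posedness of the Toda lattice on an exact spectral phase space, arXiv:2607.11491.
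\end{thebibliography}

\end{document}
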